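# Free Algebras of Posets with Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posets with interfaces (iposets) form a 2-category under gluing and subsumption, with parallel composition as a lax tensor. Fahrenberg, Johansen, Struth and Ziemiański asked whether the iposets generated by singletons form a free structure of this kind. We show that the answer depends on whether interfaces may be permuted. If they may, then finitely many equation schemes yield all equalities, and lax interchange yields all subsumptions. The same equations present the category of all iposets freely over its prime elements, and they axiomatise its equational theory. If interfaces may not be permuted, then no finite list of schemes suffices. Any such list misses an equality between posets of width two. It also misses a subsumption between posets of width three, even when all true equations are added as axioms.

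## 1. Introduction

Series-parallel pomsets owe much of their role in concurrency theory to a freeness theorem. Their equalities follow from associativity, the unit laws and commutativity of parallel composition, and their subsumptions follow from the lax interchange law [8, 3]. They are thus the free concurrent monoids, which underlie concurrent Kleene algebra [10].

Posets with interfaces [4, 6] allow an event to begin in one factor of a sequential composition and to finish in another. The main theorem of Fahrenberg, Johansen, Struth and Ziemiański [6, Thm. 5] states that they form a 2-category with a lax tensor. This is the soundness half of a freeness theorem. The completeness half was claimed in [4] for the *gluing-parallel* iposets, those generated by singletons. Its proof used a Levi lemma that was refuted in [6], where the problem was left open. Amrane et al. [1] have since presented interval ipomsets with event order, and their subsumptions, by generators and relations. That class is not closed under parallel composition, and they record the general question as unresolved.

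We answer this question with a positive and a negative result. For the positive one we add symmetries, that is, permutations of interfaces, to the generators. The resulting *gluing-parallel-symmetric* iposets were proposed for study in [6]. We prove that they form the free locally ordered 2-category with a symmetric lax tensor in which three explicit cases of interchange are strict (Theorem 10). When the order is ignored, the result extends to all iposets, which are freely generated by the prime ones. Consequently our equations imply every equation with variables that holds for iposets (Corollary 11).

The negative result is that the symmetries are indispensable. The gluing-parallel iposets have no axiomatisation, finite or infinite, with a bounded number of parallel compositions per axiom (Theorem 17). This holds for equality, and it holds separately for subsumption modulo equality.

The positive result is proved by replacing each event with its start and its end. A term then becomes a series-parallel expression in these endpoints. The iposet that it denotes records only which ends precede which starts, and we determine when two expressions agree on this information.

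## 2. Posets with Interfaces

We recall the definitions of [6]. Posets are finite and strictly ordered. A poset is *discrete* if its order is empty, and *connected* if its comparability graph is.

An *iposet* $P:n\to m$ is a poset with an enumerated set $S_P$ of $n$ minimal points, its *sources*, and an enumerated set $T_P$ of $m$ maximal points, its *targets*. We write $P\preceq Q$ (*subsumption*) if some order-preserving bijection $Q\to P$ respects both enumerations. Iposets are taken up to isomorphism, so that $\preceq$ is a partial order.

The *parallel composition* $P\otimes Q$ is the disjoint union, with the interfaces of $P$ enumerated before those of $Q$. For $P:n\to m$ and $Q:m\to k$, the *gluing* $P\triangleright Q$ identifies the $i$th target of $P$ with the $i$th source of $Q$. Its order is
$$ {<_P}\ \cup\ {<_Q}\ \cup\ (P\setminus T_P)\times(Q\setminus S_Q). $$
In both compositions the factors are induced subposets. Iposets form a category $\mathsf{iPos}$ under gluing, with identities $\mathrm{id}_n$. As for concurrent monoids, we record only whether a subsumption exists, so our 2-categories are locally ordered.

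A *symmetry* is an iposet with $S_P=T_P=P$. We write $\sigma_{n,m}$ for the symmetry that moves the first $n$ points past the last $m$. We write $s:0\to1$ and $t:1\to0$ for the singletons of these types; the other two singletons are $\mathrm{id}_1$ and $s\triangleright t$.

A *gp-term* is a well-typed term built from $s$, $t$ and the $\mathrm{id}_n$ using $\triangleright$ and $\otimes$. A *gps-term* may also use the $\sigma_{n,m}$. Terms are closed unless variables are mentioned, and $[p]$ is the iposet denoted by $p$. The *gp-iposets* and *gps-iposets* are those denoted by such terms. As the singletons are constants, freeness of these classes means initiality.

## 3. Gluing Algebras

This section introduces the axioms and shows that interface positions may be replaced by names.

**Definition 1.** A *gluing algebra* is a category $\mathcal C$ with the natural numbers as objects and composition $\triangleright$ in diagrammatic order. It has morphisms $s:0\to1$, $t:1\to0$ and $\sigma_{n,m}:n+m\to m+n$, and an operation $\otimes$ on morphisms that adds domains and codomains. The following laws hold whenever they are well typed.

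- **(A1)** The operation $\otimes$ is associative with unit $\mathrm{id}_0$, and $\mathrm{id}_n\otimes\mathrm{id}_m=\mathrm{id}_{n+m}$.
- **(A2)** $\sigma_{n,m}\triangleright\sigma_{m,n}=\mathrm{id}$ and $\sigma_{n,m+k}=(\sigma_{n,m}\otimes\mathrm{id}_k)\triangleright(\mathrm{id}_m\otimes\sigma_{n,k})$. Moreover $(f\otimes g)\triangleright\sigma_{m,m'}=\sigma_{n,n'}\triangleright(g\otimes f)$ for $f:n\to m$ and $g:n'\to m'$.
- **(A3)** $(f\triangleright g)\otimes\mathrm{id}_k=(f\otimes\mathrm{id}_k)\triangleright(g\otimes\mathrm{id}_k)$.
- **(A4)** $(c\triangleright f)\otimes g=(c\otimes\mathrm{id})\triangleright(f\otimes g)$ for $c=\mathrm{id}_k\otimes c_0\otimes\mathrm{id}_l$, where $c_0$ is $s$ or some $\sigma_{n,m}$.
- **(A5)** $(f\triangleright c)\otimes g=(f\otimes g)\triangleright(c\otimes\mathrm{id})$ for $c=\mathrm{id}_k\otimes c_0\otimes\mathrm{id}_l$, where $c_0$ is $t$ or some $\sigma_{n,m}$.

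The algebra is *ordered* if its hom-sets are partially ordered, both compositions are monotone, and

- **(A6)** $(f\otimes f')\triangleright(g\otimes g')\le(f\triangleright g)\otimes(f'\triangleright g')$.

Homomorphisms fix objects and preserve constants and compositions. In the ordered case they are also monotone.

**Proposition 1.** *With the subsumption order, $\mathsf{iPos}$ is an ordered gluing algebra.*

*Proof.* Monotonicity, (A1) and (A6) belong to the theorem of [6], and (A2) follows by comparing enumerations. The two sides of (A6) have the same points and interfaces. The additional relations on the left lead from non-targets of $f$ to non-sources of $g'$, and from non-targets of $f'$ to non-sources of $g$. The laws (A3)–(A5) are instances in which there are no such relations. ∎

**Lemma 2.** *In any gluing algebra, symmetries can be interpreted so that $\triangleright$, $\otimes$, the identities and the $\sigma_{n,m}$ are preserved. For symmetries $\pi,\pi',\rho,\rho'$ of suitable types,*
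$$(\pi\triangleright f\triangleright\rho)\otimes(\pi'\triangleright g\triangleright\rho')=(\pi\otimes\pi')\triangleright(f\otimes g)\triangleright(\rho\otimes\rho').$$

*Proof.* Conjugating with (A2) gives the versions of (A3)–(A5) with the parallel factors exchanged. Let $\Pi$ be the subcategory generated by the morphisms $\mathrm{id}_k\otimes\sigma_{n,m}\otimes\mathrm{id}_l$. By induction and (A3), the laws (A4) and (A5) hold for all $c\in\Pi$, in both versions. In particular $c\otimes c'=(c\otimes\mathrm{id})\triangleright(\mathrm{id}\otimes c')\in\Pi$ for $c,c'\in\Pi$, and the displayed equation holds for elements of $\Pi$.

Thus $\Pi$ is a strict symmetric monoidal category. By Mac Lane's coherence theorem [12, Ch. XI], the permutations form the free such category on one object. This gives the interpretation. ∎

For finite sets $S,T$ of *names*, consider triples $(\alpha,f,\beta)$, where $\alpha$ enumerates $S$, $\beta$ enumerates $T$, and $f:|S|\to|T|$ is in $\mathcal C$. We identify $(\alpha,f,\beta)$ with $(\alpha',\pi\triangleright f\triangleright\rho,\beta')$. Here $\pi$ is the symmetry with source enumeration $\alpha'$ and target enumeration $\alpha$, and $\rho$ is the one with source enumeration $\beta$ and target enumeration $\beta'$. Let $\mathcal C(S,T)$ be the set of classes. Each class has exactly one representative for each choice of enumerations.

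We glue classes by using the same enumeration of the middle set, and order them by comparing representatives with equal enumerations. When two classes have disjoint domains and disjoint codomains, we compose them in parallel by concatenating enumerations. This is well defined by Lemma 2, and it is *commutative* by (A2). The other axioms carry over. For each name $x$ we obtain $s_x\in\mathcal C(\emptyset,\{x\})$ and $t_x\in\mathcal C(\{x\},\emptyset)$.

## 4. Endpoints and Primes

Next we describe gluing decompositions in terms of a bipartite graph.

**Definition 2.** A point $x$ of an iposet $P$ has a *start* $x^-$ if $x\notin S_P$, and an *end* $x^+$ if $x\notin T_P$. These *endpoints* are the vertices of the graph $G(P)$, whose edges are the pairs $x^+y^-$ with $x<y$.

A *split* of a bipartite graph of starts and ends is a partition $(U,W)$ of its vertices into two nonempty sets such that every end in $U$ is adjacent to every start in $W$, and no end in $W$ is adjacent to a start in $U$.

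The endpoints of a composition are the disjoint union of those of its factors. The iposets without endpoints are the symmetries.

**Definition 3.** An iposet $P$ is *prime* if it is connected and not discrete, and $P=Q\triangleright R$ implies that $Q$ or $R$ is a symmetry.

**Lemma 3.** *An iposet $P$ is prime if and only if $S_P\cap T_P=\emptyset$ and $G(P)$ is connected, has at least two vertices and has no split. The primes and the constants generate $\mathsf{iPos}$.*

*Proof.* If $P=Q\triangleright R$ and neither factor is a symmetry, then the endpoints of $Q$ and those of $R$ form a split. Conversely, given a split $(U,W)$, put
$$X=\{x\mid x^+\in U\},\qquad Y=\{y\mid y^-\in W\},\qquad M=P\setminus(X\cup Y).$$
Every point of $X$ is below every point of $Y$, so these sets are disjoint. Moreover $x<y$ implies $x\in X$ or $y\in Y$. Hence $P$ is the gluing of $X\cup M$ and $M\cup Y$ along $M$, and these factors have endpoint sets $U$ and $W$.

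Now suppose that $G(P)$ has at least two vertices and no split. It has no isolated vertex, since one could be split off. If $x$ has two endpoints, then $w<x<y$ for some $w,y$, and $x^-,w^+,y^-,x^+$ is a path. Thus the components of $G(P)$ correspond to those of $P\setminus(S_P\cap T_P)$. The points of $S_P\cap T_P$ are isolated in $P$, and the first claim follows.

For the second, use induction on the number of endpoints. An iposet with at most one endpoint is discrete, and hence a gps-iposet. If $G(P)$ has a split, use the gluing above. Otherwise $P$ is, up to symmetries on both sides, a parallel composition of an identity and the components of $P\setminus(S_P\cap T_P)$. If there are several components, then each has fewer endpoints. If there is only one, then it is prime. ∎

**Lemma 4.** *Let $a_1,a_2,a_3$ be ends and $b_1,b_2,b_3$ starts. The path $b_1a_1b_2a_2b_3a_3$ has no split, and neither does the cycle obtained by adding the edge $a_3b_1$.*

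*Proof.* If $(U,W)$ is a split, then $W$ contains all neighbours of each of its ends. It also contains every end that is non-adjacent to one of its starts. Membership in $W$ therefore propagates along $a_2,b_2,a_3,b_3,a_1,b_1,a_2$, which leaves $U$ empty. ∎

**Example 1.** For $r\ge3$, let $Z_r:r\to r$ have sources $x_1,\dots,x_r$, distinct targets $y_1,\dots,y_r$, and relations $x_i<y_i$ and $x_{i+1}<y_i$. Its graph is a path on $2r$ vertices. A split would restrict to a split of six consecutive vertices, so $Z_r$ is prime. Its underlying poset has no non-trivial automorphism, because reversing the path exchanges starts and ends.

## 5. Expressions

We now translate terms into a calculus without identities or symmetries. Fix a gluing algebra $\mathcal C$.

A *letter* has disjoint finite sets $I$ and $O$ of names, its *inputs* and *outputs*, and a value in $\mathcal C(I,O)$. In particular, a start $x^-$ is a letter with value $s_x$, and an end $x^+$ is a letter with value $t_x$. In every set of letters considered, each name is an input of at most one letter and an output of at most one letter.

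An *expression* is built from distinct letters and a constant $1$ using a serial product $;$ and a parallel product $\parallel$. A letter $\ell$ *precedes* $\ell'$ if some subexpression $E;F$ has $\ell$ in $E$ and $\ell'$ in $F$. The expression is *legal* if, among its letters, $\ell$ precedes $\ell'$ whenever an output of $\ell$ is an input of $\ell'$. Legality is preserved when letters are replaced by $1$, and when a subexpression is replaced by a legal one with the same letters.

Let $\mathrm{in}\,E$ be the set of names that occur in $E$ only as inputs, and define $\mathrm{out}\,E$ dually. A legal expression has a value $\langle E\rangle\in\mathcal C(\mathrm{in}\,E,\mathrm{out}\,E)$, given by $\langle1\rangle=\mathrm{id}_\emptyset$, by $\langle E\parallel F\rangle=\langle E\rangle\otimes\langle F\rangle$, and by
$$\langle E;F\rangle=(\langle E\rangle\otimes\mathrm{id}_{\mathrm{in}F\setminus\mathrm{out}E})\triangleright(\langle F\rangle\otimes\mathrm{id}_{\mathrm{out}E\setminus\mathrm{in}F}).$$

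We use the following rules, where $b$ is a start and $a$ is an end.

- **(L1)** Both products are associative with unit $1$, and $\parallel$ is commutative.
- **(L2)** $b;(E\parallel F)\equiv(b;E)\parallel F$ and $(E\parallel F);a\equiv(E;a)\parallel F$.
- **(L3)** $(E\parallel E');(F\parallel F')\le(E;F)\parallel(E';F')$.

Rules may be applied to subexpressions, but every expression in a derivation must be legal. In (L2) and (L3), the left side is legal whenever the right side is. We write $\equiv$ for the equivalence generated by (L1) and (L2), and $\le$ for the preorder generated by $\equiv$ and (L3).

**Lemma 5.** *If $E\equiv F$, then $\langle E\rangle=\langle F\rangle$. If $\mathcal C$ is ordered and $E\le F$, then $\langle E\rangle\le\langle F\rangle$.*

*Proof.* By (A3), both bracketings of $E;F;H$ have a value of the form
$$(\langle E\rangle\otimes\mathrm{id})\triangleright(\langle F\rangle\otimes\mathrm{id})\triangleright(\langle H\rangle\otimes\mathrm{id}).$$
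The three identities are determined by the common domain, so the values agree. The rest of (L1) is immediate.

For (L2) with $b=x^-$, legality ensures that $x$ does not occur in $F$. Apply (A4) with $c=s_x\otimes\mathrm{id}$ and $g=\langle F\rangle$, taking $f=\langle E\rangle$ if $x\in\mathrm{in}\,E$ and $f=\mathrm{id}_{\{x\}}\otimes\langle E\rangle$ otherwise. The rule for ends follows dually from (A5).

In (L3), the expressions $E;F$ and $E';F'$ share no names. The rule is then (A6), applied to the four factors in the definitions of $\langle E;F\rangle$ and $\langle E';F'\rangle$. ∎

Let $p$ be a gps-term that may contain further typed symbols with given values in $\mathcal C$, and let $p^{\mathcal C}$ be its value. Following interface positions through gluings, identities and symmetries gives the *wires* of $p$, to which we assign distinct names.

We obtain an expression $E_p$ as follows. Replace $\triangleright$ by $;$ and $\otimes$ by $\parallel$. Replace identities and symmetries by $1$, and every other symbol by a letter with the attached wires as inputs and outputs and with the corresponding value. This expression is legal because wires cross gluings from left to right.

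**Lemma 6.** *Let $I_p$ be the set of wires that join the two interfaces of $p$. Then $p^{\mathcal C}$ represents $\langle E_p\rangle\otimes\mathrm{id}_{I_p}$ for the enumerations given by these interfaces.*

*Proof.* Use induction on $p$. The cases of symbols and parallel compositions are immediate. For $p=q\triangleright r$, the wires in the middle are $\mathrm{out}\,E_q\sqcup I_q=\mathrm{in}\,E_r\sqcup I_r$, and $I_p=I_q\cap I_r$. Hence
$$I_q=I_p\sqcup(\mathrm{in}\,E_r\setminus\mathrm{out}\,E_q),\qquad I_r=I_p\sqcup(\mathrm{out}\,E_q\setminus\mathrm{in}\,E_r),$$
and (A3) gives the claim. ∎

Suppose now that the further symbols are primes. No point of a prime lies in both interfaces, so distinct wires belong to distinct points of $[p]$. We use these points as names.

Each letter is then a single endpoint or a *block*, the set of endpoints of an occurrence of a prime. A block carries a connected graph without a split, and it contains both starts and ends. Legality now says that the letter of $x^-$ precedes that of $x^+$ whenever these are two different letters.

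For an expression $E$ in such letters, let $G(E)$ be the graph on its endpoints with the following edges: the edges of the blocks, and all $x^+y^-$ such that the letter of $x^+$ precedes that of $y^-$. The definitions of the two compositions give
$$G(E_p)=G([p]).\tag{1}$$
The rules (L1) and (L2) preserve graphs. If $U$ is a union of letters, then $E|U$ is obtained by replacing all other letters by $1$, and its graph is the subgraph induced on $U$. We write $E-b$ when only the letter $b$ is removed.

**Lemma 7.** *Let $E$ be a legal expression.*

1. *If all letters of $E$ are starts, or all are ends, then $E$ is equivalent to the parallel product of its letters.*
2. *If the start $b$ is a letter of $E$, then $E\le b;(E-b)$. If $b$ is isolated in $G(E)$, then $E\equiv b;(E-b)$. The dual statements hold for ends.*
3. *If the letters of $E$ are partitioned into sets $U$ and $W$ that share no names, then $E\le(E|U)\parallel(E|W)$.*

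*Proof.* (1) All expressions in starts are legal, and (L2) gives $b;F\equiv b\parallel F$ for them. Hence
$$(b_1\parallel\dots\parallel b_r);F\equiv b_1;\dots;b_r;F\equiv b_1\parallel\dots\parallel b_r\parallel F.$$
The claim follows by induction. The case of ends is dual.

(2) Use induction on $E$, the case $E=b$ being trivial. If $E=E_1\parallel E_2$ with $b$ in $E_1$, apply the hypothesis to $E_1$ and then (L2). If $E=E_1;E_2$ with $b$ in $E_1$, apply the hypothesis to $E_1$.

If $E=E_1;E_2$ with $b$ in $E_2$, then $E\le E_1;b;(E_2-b)$. The expression $E_1\parallel b$ is legal because $E$ is. So (L3) and (L2) give
$$E_1;b\le E_1\parallel b\equiv b;E_1.$$
If $b$ is isolated, then $E_1$ contains only starts, and this inequality is an equivalence by (1).

(3) Use induction on $E$, applying (L1) at parallel products and (L3) at serial products. ∎

## 6. Freeness

We show that a legal expression is determined up to equivalence by its graph, and that the rules derive every inclusion of graphs. Superfluous occurrences of $1$ are removed throughout.

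**Proposition 8.** *If $E$ and $F$ are legal and $G(E)=G(F)$, then $E\equiv F$. In particular, they have the same blocks.*

*Proof.* We use induction on the number of vertices of $G=G(E)$, the empty case being trivial. An isolated vertex lies in no block. If it is a start $b$, then Lemma 7 and the hypothesis give
$$E\equiv b;(E-b)\equiv b;(F-b)\equiv F.$$
The case of an isolated end is dual, so assume that $G$ has no isolated vertices.

A serial product $H_1;H_2$ without isolated vertices has a connected graph. Indeed, each start in $H_1$ is adjacent to an end in $H_1$, and each end in $H_2$ is adjacent to a start in $H_2$. Thus $H_1$ contains ends and $H_2$ contains starts, and all of the former are adjacent to all of the latter.

Write $E$ and $F$ as parallel products of blocks and serial products. In both cases the factors correspond to the components of $G$. If there are several components, apply the hypothesis to each. Otherwise each of $E$ and $F$ is a block or a serial product. Since the graph of a serial product has a split and that of a block does not, either $E$ and $F$ are the same block, or $E=E_1;E_2$ and $F=F_1;F_2$.

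In the latter case, let $V_{ij}$ be the set of endpoints common to $E_i$ and $F_j$. A split of $G$ cannot divide a block, so $E_{ij}=E|V_{ij}$ and $F_{ij}=F|V_{ij}$ are defined. The expression $E_{i1};E_{i2}$ is legal because $E$ and $F$ are, and it has the same graph as $E_i$. The hypothesis gives $E_i\equiv E_{i1};E_{i2}$. It likewise gives $F_j\equiv F_{1j};F_{2j}$ and $E_{ij}\equiv F_{ij}$. Therefore
$$E\equiv E_{11};E_{12};E_{21};E_{22},\qquad F\equiv E_{11};E_{21};E_{12};E_{22}.$$

We are done if $V_{12}$ or $V_{21}$ is empty. Otherwise, an end in one of these sets and a start in the other would be adjacent in exactly one of $G(E)$ and $G(F)$. So $V_{12}\cup V_{21}$ contains only starts or only ends, and the middle factors commute by Lemma 7(1). ∎

The last step takes the place of the Levi lemma: two serial decompositions have a common refinement up to reordering consecutive starts or consecutive ends.

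For subsumption there is a difficulty that does not arise with series-parallel posets. A larger graph may join an end in a late serial factor to a start in an early one. Lemma 4 deals with this.

**Proposition 9.** *Let $E$ and $F$ be legal expressions without blocks on the same endpoints. If $G(E)\subseteq G(F)$, then $F\le E$.*

*Proof.* Call the edges of $G(F)$ outside $G(E)$ *new*. We use induction on the number of endpoints, and then on the number of new edges. If there are no new edges, Proposition 8 applies.

If $G(E)$ has an isolated start $b$, then Lemma 7(2) and the hypothesis give
$$F\le b;(F-b)\le b;(E-b)\equiv E.$$
An isolated end is treated dually. If $E=E_1\parallel E_2$, with endpoint sets $V_1$ and $V_2$, then $F\le(F|V_1)\parallel(F|V_2)\le E$ by Lemma 7(3) and the hypothesis.

In the remaining case, $E$ is a serial product and $G(E)$ has no isolated vertices. Choose
$$E\equiv E_1;\dots;E_k$$
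with nonempty factors and $k\ge2$ maximal. Let $V_i$ be the set of endpoints of $E_i$.

Suppose that a new edge lies within $U=V_1\cup\dots\cup V_{k-1}$. The expression $E'=(F|U);E_k$ is legal, and $E'\le E$ by the first induction. As $G(E)\subsetneq G(E')\subseteq G(F)$, the second induction gives $F\le E'$. A new edge within $V_2\cup\dots\cup V_k$ is handled in the same way.

Otherwise every new edge joins an end in $V_k$ to a start in $V_1$. We show that this is impossible. Let $a_1b_1$ be a new edge, with $a_1\in V_k$ and $b_1\in V_1$. In $G(E)$, the start $b_1$ has a neighbour, necessarily in $V_1$. Likewise $a_1$ has a neighbour $b_2\in V_k$. So neither $E_1$ nor $E_k$ is a letter. By maximality of $k$, both are parallel products, and by Lemma 7(2) their graphs have no isolated vertices.

Choose an end $a_2$ in a parallel factor of $E_1$ that does not contain $b_1$. Choose an edge $a_3b_3$, with $a_3$ an end, in a parallel factor of $E_k$ that does not contain $a_1$ and $b_2$. In $G(F)$, these six vertices induce the path $b_1a_1b_2a_2b_3a_3$, possibly with the additional edge $a_3b_1$. This graph is connected and has no split by Lemma 4. The restriction of $F$ to these six letters is then neither a parallel nor a serial product, a contradiction. ∎

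Call a type-preserving map $h$ from primes to a gluing algebra *equivariant* if $h(\pi\triangleright P\triangleright\rho)=\pi\triangleright h(P)\triangleright\rho$ for all symmetries $\pi$ and $\rho$.

**Theorem 10.**

1. *The gps-iposets form the initial gluing algebra. With the subsumption order, they form the initial ordered gluing algebra.*
2. *Every equivariant map from the primes to a gluing algebra $\mathcal C$ extends uniquely to a homomorphism of gluing algebras $\mathsf{iPos}\to\mathcal C$.*

*Proof.* For the second claim, let $h$ be equivariant and interpret each prime $P$ as $h(P)$. By Lemma 3, the only candidate for an extension is $[p]\mapsto p^{\mathcal C}$. It is a homomorphism provided that it is well defined.

Suppose that $[p]=[q]$, and identify the points along an isomorphism. Then $E_p\equiv E_q$ by equation (1) and Proposition 8. A block determines the points, order, sources and targets of its prime. The two occurrences of primes that give the same block therefore differ only in their enumerations, and by equivariance they give it the same value. The terms also have the same enumerated interfaces, and $I_p=I_q$. Lemmas 5 and 6 yield $p^{\mathcal C}=q^{\mathcal C}$.

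The same argument without primes proves initiality among gluing algebras. Finally, let $\mathcal C$ be ordered and let $[p]\preceq[q]$ for gps-terms $p,q$. After identifying points along a subsumption, we have $G(E_q)\subseteq G(E_p)$. Proposition 9 and Lemmas 5 and 6 yield $p^{\mathcal C}\le q^{\mathcal C}$. ∎

**Corollary 11.** *An equation between gps-terms with typed variables holds in $\mathsf{iPos}$ if and only if it holds in every gluing algebra.*

*Proof.* One direction is Proposition 1. Suppose that $u=v$ holds in $\mathsf{iPos}$. For each variable $f:n\to m$ choose $r\ge\max(3,n,m)$, using different numbers for different variables, and substitute
$$(\mathrm{id}_n\otimes s^{\otimes(r-n)})\triangleright Z_r\triangleright(\mathrm{id}_m\otimes t^{\otimes(r-m)})$$
for $f$. The two resulting terms denote the same iposet. By Proposition 8, their expressions are equivalent and have the same blocks.

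By Example 1, each block determines its variable and the enumerations of its inputs and outputs. Call its last $r-n$ inputs and last $r-m$ outputs *auxiliary*. Throughout the derivation, replace the single-endpoint letters of auxiliary names by $1$. Replace each block by a letter for its variable, keeping only the non-auxiliary inputs and outputs.

Legality is preserved, and each step becomes an instance of a rule or holds by the unit laws. We obtain $E_u\equiv E_v$. Lemmas 5 and 6 now give $u=v$ for arbitrary values of the variables in any gluing algebra. ∎

**Remark 1.** Corollary 11 does not extend to inequations. Every iposet $f:0\to1$ satisfies
$$f\triangleright t\triangleright s\preceq f\otimes(s\triangleright t).$$
To see this, map the target of $f$ on the right to the new target on the left, and the added isolated point to the old target of $f$. The inequation fails in the discretely ordered gluing algebra of functions $\{0,1\}^n\to\{0,1\}^m$ under composition and product, with $s$ the constant $0$ and $f$ the constant $1$.

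## 7. Gluing-Parallel Iposets

We now remove the symmetries. An inequation between gp-terms with typed variables is *valid* if it holds in the gp-iposets. An equation counts as two inequations.

**Definition 4.** An occurrence of a subterm $u_1\otimes u_2$ is *essential* if neither factor is a closed term denoting a discrete iposet. The *rank* $\mathrm{rk}(u)$ is the number of essential subterms of $u$. The rank of an inequation is the larger of the ranks of its sides.

Any finite list of schemes in which types and discrete constants vary has bounded rank. The laws (A1)–(A6) have rank at most two, as do the singleton interchange and commutativity laws of [6, Sect. 8].

**Lemma 12.** *Closed gps-terms that denote the same iposet have the same rank.*

*Proof.* By Theorem 10, such terms are connected by applications of the category laws and (A1)–(A5). An application preserves the denotations of the surrounding subterms, so it suffices to compare the two sides of a closed instance.

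A parallel product of three factors, $d$ of which are non-discrete, contributes $\max(d-1,0)$ essential subterms under either bracketing. In (A4) and (A5), gluing with $c$ does not change the underlying poset of $f$. The other laws are immediate. ∎

A *$k$-step* leads from a closed gp-term $C[u\theta]$ to $C[v\theta]$, where $C$ is a context with one hole and $\theta$ is a substitution. We require that $u$ and $v$ have rank at most $k$, that they contain each variable equally often, and that $[u\theta]\preceq[v\theta]$.

Let $\kappa(p)$ count the essential subterms of $p$ whose left factor has two points and whose right factor has three.

**Lemma 13.**

1. *If a closed inequation $p\le q$ follows from valid inequations of rank at most $k$, then a sequence of $k$-steps leads from $p$ to $q$. If all valid equations are added as axioms, the same holds with additional moves between terms of equal denotation.*
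2. *A $k$-step changes each of $\mathrm{rk}$ and $\kappa$ by at most $k+1$.*

*Proof.* (1) Subsumption preserves the number of endpoints, and there are gp-iposets of every type. Replacing the value $P$ of a variable by $P\otimes(s\triangleright t)$ adds two endpoints for each occurrence. So each variable occurs equally often on both sides of a valid inequation.

Reachability by the stated moves is a preorder on closed terms that is compatible with both compositions. Its quotient is an ordered algebra satisfying the axioms, and hence also $p\le q$.

(2) Subterms disjoint from the hole, and those inside the substituted terms, contribute equally before and after the step. The occurrences of $\otimes$ in $u$, and those in $v$, contribute between $0$ and $k$.

It remains to consider parallel compositions above the hole. Their factors keep their numbers of points. Take the lowest one, if any, whose factor away from the hole is non-discrete. Those below it are essential in neither term. For those above it, the factor containing the hole is non-discrete in both terms. Thus at most one contribution changes. ∎

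Call two disjoint subsets of a poset *independent* if each is connected and has at least two points, and no point of one is comparable with a point of the other. The next lemma uses a linear version of the event order of [5].

**Lemma 14.** *For every gp-term $p$ there is a linear order $\sqsubset$ on $[p]$ such that, for each subterm $q\otimes r$, all points of $[q]$ come before all points of $[r]$. Any two independent sets $X,Y$ lie in different factors of some such subterm. In particular, $X\sqsubset Y$ or $Y\sqsubset X$ pointwise.*

*Proof.* We construct $\sqsubset$ inductively so that it also agrees with both interface enumerations. At a parallel composition, concatenate the two orders. At a gluing, they agree on their common points and hence have a common linear extension.

Suppose that $X\cup Y$ lies in a gluing $Q\triangleright R$ but in neither factor. Then it contains points $a\in Q\setminus T_Q$ and $b\in R\setminus S_R$. As $a<b$, both lie in $X$, say. Choose $c<d$ in $Y$. By definition of gluing, $c\in Q\setminus T_Q$ or $d\in R\setminus S_R$. Thus $c<b$ or $a<d$, contradicting independence.

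A minimal subterm containing $X\cup Y$ is therefore not a gluing. It is not a constant either, so it is a parallel composition. By connectedness and minimality, $X$ and $Y$ lie in different factors. ∎

Our first family of examples consists of long terms and their mirror images. Let $A=t\triangleright s$ and $B=A\triangleright A$, which denote chains with two and three points. With powers taken under gluing, put
$$w_n=(s\otimes s)\triangleright(A\otimes B)^n\triangleright(t\otimes t),\qquad w'_n=(s\otimes s)\triangleright(B\otimes A)^n\triangleright(t\otimes t).$$

**Proposition 15.** *The terms $w_n$ and $w'_n$ denote the same poset of width two. For $n>k+1$, no sequence of $k$-steps leads from $w_n$ to $w'_n$.*

*Proof.* Both terms denote the union of two chains $x_0<\dots<x_n$ and $y_0<\dots<y_{2n}$, where
$$x_i<y_j\iff j>2i+2,\qquad y_j<x_i\iff j<2i-2.$$
For $1\le i\le n$, the sets $X_i=\{x_{i-1},x_i\}$ and $Y_i=\{y_{2i-2},y_{2i-1},y_{2i}\}$ are independent. Each of them consists of all points that are incomparable with every point of the other.

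Let $p$ be any gp-term for this poset. By Lemma 14, it has for each $i$ a parallel subterm whose factors are exactly $X_i$ and $Y_i$. By Lemma 12, $\mathrm{rk}(p)=\mathrm{rk}(w_n)=n$, so there are no other essential subterms.

Consecutive pairs share $x_i$ and $y_{2i}$. Hence $X_i\sqsubset Y_i$ holds for all $i$ or for none, and $\kappa(p)\in\{0,n\}$.

By antisymmetry of $\preceq$, all terms in a sequence of steps from $w_n$ to $w'_n$ denote this poset. Since $\kappa(w_n)=n$ and $\kappa(w'_n)=0$, some step would change $\kappa$ by $n$. This contradicts Lemma 13. ∎

Our second family consists of subsumptions whose additional relations must all be introduced at once. For $n\ge1$, take points $(c,i)$ with *track* $c\in\{1,2,3\}$ and *level* $0\le i\le3n+2$. For $0\le j\le n$, let $e_j=3$ if $j$ is even and $e_j=1$ if $j$ is odd.

Define $Q_n$ by letting $(c,i)<(d,i')$ in the following cases:

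- $c=d$ and $i<i'$;
- $i'\ge i+2$, unless $(i,i')=(3j,3j+2)$ for some $j$ and exactly one of $c,d$ equals $e_j$.

Define $P_n$ by adding the $n$ relations
$$(1,3j-1)<(3,3j),\qquad 1\le j\le n.\tag{2}$$

Both are gp-iposets of width three with empty interfaces. To see this, let $K=(A\otimes A)^2$. Put $F_j=K\otimes B$ for even $j$ and $F_j=B\otimes K$ for odd $j$. Then $Q_n$ is denoted by
$$q_n=s^{\otimes3}\triangleright F_0\triangleright A^{\otimes3}\triangleright F_1\triangleright\dots\triangleright A^{\otimes3}\triangleright F_n\triangleright t^{\otimes3},$$
where $F_j$ occupies the levels $3j$, $3j+1$ and $3j+2$.

For odd $j$, put
$$N_j=(\mathrm{id}_1\otimes t)\triangleright(s\otimes\mathrm{id}_1)\triangleright(\mathrm{id}_1\otimes t)\triangleright(\mathrm{id}_1\otimes s).$$
Its second source is below both targets, and its first source is below only the second target. For even $j$, let $N_j$ be the mirror image, with the factors of each $\otimes$ exchanged. With $F=B\otimes K$, the poset $P_n$ is denoted by
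$$p_n=s^{\otimes3}\triangleright F\triangleright(N_1\otimes A)\triangleright F\triangleright\dots\triangleright(N_n\otimes A)\triangleright F\triangleright t^{\otimes3}.$$
Here the copies of $F$ enumerate the tracks alternately as $3,1,2$ and $1,3,2$. Counting essential subterms gives
$$\mathrm{rk}(q_n)=3(n+1)+2n,\qquad\mathrm{rk}(p_n)=3(n+1)+n.\tag{3}$$

**Proposition 16.** *We have $P_n\prec Q_n$, and no gp-iposet lies strictly between them.*

*Proof.* The first claim holds by construction. For the second, we begin by showing that the identity is the only order-preserving bijection $g:Q_n\to P_n$.

Every relation increases the level, and every track is a chain that meets all levels. So $g$ preserves levels. The images of the tracks then give perfect matchings between consecutive levels of $P_n$. These cannot use a relation (2), since $(3,3j-1)$ can only be matched with $(3,3j)$. Hence $g$ permutes the tracks. The relations between levels $3j$ and $3j+2$ force it to fix track $e_j$. It thus fixes tracks $1$ and $3$, and is the identity.

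Consequently, if $P_n\preceq R\preceq Q_n$, then $R$ is obtained from $Q_n$ by adding the relations (2) for $j$ in some set $J\subseteq\{1,\dots,n\}$. Suppose that $R$ is a gp-iposet, and take an order $\sqsubset$ as in Lemma 14.

On two consecutive levels without an added relation, the three tracks are pairwise independent. So $\sqsubset$ orders the tracks in the same way on both levels. In particular, it gives a single order $\mu_j$ of the tracks on the levels $3j$, $3j+1$ and $3j+2$. On these three levels, track $e_j$ is independent of the union of the other two. Thus $e_j$ is not in the middle of $\mu_j$.

If $j\notin J$, then $\mu_{j-1}=\mu_j$. Neither $1$ nor $3$ can be in the middle of this order, so $2$ is. If $j\in J$, then on the levels $3j-1$ and $3j$, track $2$ is independent of the union of tracks $1$ and $3$. So $2$ is in the middle of neither $\mu_{j-1}$ nor $\mu_j$.

It follows that $j\in J$ if and only if $j+1\in J$, for $1\le j<n$. Hence $R=Q_n$ or $R=P_n$. ∎

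**Theorem 17.** *Let $\Gamma$ be a set of valid equations and inequations of bounded rank.*

1. *Some equality between gp-terms for a poset of width two does not follow from $\Gamma$.*
2. *Some subsumption between gp-terms for posets of width three does not follow from $\Gamma$ together with all valid equations.*

*In particular, the gp-iposets, with or without subsumption, are not the initial model of any set of equations or inequations of bounded rank.*

*Proof.* Let $k$ bound the ranks in $\Gamma$, and take $n>k+1$. By Lemma 13 and Proposition 15, the equation $w_n=w'_n$ does not follow from $\Gamma$.

Suppose that $p_n\le q_n$ follows from $\Gamma$ and the valid equations. Lemma 13 gives a sequence of terms from $p_n$ to $q_n$. By Proposition 16, each of them denotes $P_n$ or $Q_n$. So some $k$-step leads from a term for $P_n$ to a term for $Q_n$. By Lemma 12 and (3), it changes the rank by $n$, contradicting Lemma 13. ∎

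**Remark 2.** A $k$-step only requires the instance being used to be sound. Theorem 17 therefore also covers schemes of bounded rank with arbitrary side conditions, provided that each variable occurs equally often on both sides.

## 8. Conclusion

We have strengthened the 2-category theorem of [6] to a presentation. With symmetries, the iposets generated by singletons are free, and lax interchange accounts for all their subsumptions. Without symmetries, neither equality nor subsumption has an axiomatisation of bounded rank.

Several ingredients have precedents. Separating the starts and ends of events is the idea behind ST-traces [9] and interval traces [11]. Commuting consecutive starts or ends, and transposing a start with an end, are the relations used for interval ipomsets in [1]. Interval representations in non-linear orders, including series-parallel ones, were studied by Mitas [13]. Our splits are the $K+S$ decompositions of bipartite graphs of Fouquet, Giakoumakis and Vanherpe [7]. The use of interchange in Lemma 7(3) is standard for series-parallel posets [8, 2], and the argument about gluings in Lemma 14 adapts one from [6, Sect. 8].

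Three questions are not settled here. The first is to axiomatise the inequations with variables that hold in $\mathsf{iPos}$, which by Remark 1 requires further laws. The second is whether conditional axioms outside the scope of Remark 2, such as cancellation laws, can present the gp-iposets finitely. The third is a coherence theorem that distinguishes individual subsumption maps, for which the duoidal categories of [14] suggest a setting.

## References

1. A. Amrane, H. Bazille, E. Clement, U. Fahrenberg and K. Ziemiański. Presenting interval pomsets with interfaces. arXiv:2403.16626, 2024.
2. D. Bechet, P. de Groote and C. Retoré. A complete axiomatisation for the inclusion of series-parallel partial orders. In *RTA*, LNCS 1232, pages 230–240. Springer, 1997.
3. S. L. Bloom and Z. Ésik. Varieties generated by languages with poset operations. *Mathematical Structures in Computer Science*, 7(6):701–713, 1997.
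4. U. Fahrenberg, C. Johansen, G. Struth and R. B. Thapa. Generating posets beyond N. In *RAMiCS*, LNCS 12062, pages 82–99. Springer, 2020.
5. U. Fahrenberg, C. Johansen, G. Struth and K. Ziemiański. Languages of higher-dimensional automata. *Mathematical Structures in Computer Science*, 31(5):575–613, 2021.
6. U. Fahrenberg, C. Johansen, G. Struth and K. Ziemiański. Posets with interfaces as a model for concurrency. *Information and Computation*, 285, 2022. arXiv:2106.10895.
7. J.-L. Fouquet, V. Giakoumakis and J.-M. Vanherpe. Bipartite graphs totally decomposable by canonical decomposition. *International Journal of Foundations of Computer Science*, 10(4):513–533, 1999.
8. J. L. Gischer. The equational theory of pomsets. *Theoretical Computer Science*, 61:199–224, 1988.
9. R. J. van Glabbeek. The refinement theorem for ST-bisimulation semantics. In *IFIP TC2 Working Conference on Programming Concepts and Methods*, pages 27–52. North-Holland, 1990.
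10. T. Hoare, B. Möller, G. Struth and I. Wehrman. Concurrent Kleene algebra and its foundations. *Journal of Logic and Algebraic Programming*, 80(6):266–296, 2011.
11. R. Janicki and X. Yin. Modeling concurrency with interval traces. *Information and Computation*, 253:78–108, 2017.
12. S. Mac Lane. *Categories for the Working Mathematician*. Second edition, Springer, 1998.
13. J. Mitas. Interval orders based on arbitrary ordered sets. *Discrete Mathematics*, 144:75–95, 1995.
14. B. T. Shapiro and D. I. Spivak. Duoidal structures for compositional dependence. arXiv:2210.01962, 2022.
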